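# Optimal entropy quotients and polynomial bounds for sets of moderate doubling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen and Zakharov showed that entropy becomes almost additive for independent sums in $\mathbb F_2^n$ after quotienting by a subspace whose dimension is proportional to the entropy. We determine the best proportionality constant up to a bounded factor, over every field: for $k$ summands and error $\varepsilon$ it is $\Theta(\varepsilon k^{1/\varepsilon})$. We also show that finding a single rich coset costs only a polynomial in $1/\varepsilon$. In particular, every finite set $A$ has at least $|A|^2/(2|A+A|)$ points in an affine subspace of dimension polylogarithmic in $|A|$.

## 1. Introduction

Random variables take finitely many values, $H$ is Shannon entropy, and logarithms are to base 2. We write $X/V$ for the image of $X$ modulo a subspace $V$, and $D(X)=H(X+X')-H(X)$, where $X'$ is an independent copy of $X$.

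### Previous results

Cohen and Zakharov [CZ, Theorem 1.2] proved that for independent $X,Y$ in $\mathbb F_2^n$ there is a subspace $V$ with $\dim V\le L(\varepsilon)(H(X)+H(Y))$ and
$$H((X+Y)/V)\ge H(X/V)+H(Y/V)-\varepsilon(H(X)+H(Y)),$$
where $L(\varepsilon)=\varepsilon^{-O(1/\varepsilon)}$. They deduced a version for $k$ summands. They also deduced that if $|A+A|\le|A|^{2-\eta}$, then some affine subspace of dimension $\varepsilon^{-O(1/\varepsilon)}\log|A|$ contains $|A|^{\eta-\varepsilon}$ points of $A$. An earlier result of Bateman and Katz [BK] gave dimension polynomial in $|A|$.

The best previous bounds that I know are due to Park [P]. He obtained $L(\varepsilon)=\frac12 2^{320/\varepsilon}$, with the smaller error $\varepsilon(H(X/V)+H(Y/V))$, and dimension $2^{320/\varepsilon}\log|A|$ for sets. In connection with a conjecture of Abbe, Sandon, Shashkov and Viazovska [ASSV], he studied the least $K(\varepsilon)$ such that every $X$ admits a subspace $V$ with
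$$\dim V\le K(\varepsilon)H(X),\qquad H(X/V)\le(1+\varepsilon)D(X).$$
He proved $2^{(2-o(1))/\varepsilon}\le K(\varepsilon)\le 2^{320(1+\varepsilon)/\varepsilon}$ and left the constant in the exponent open. Both [CZ] and [P] work over $\mathbb F_2$.

### New results

Let $\mathbb F$ be any field and let $0<\varepsilon\le1$. Constants $c,C>0$, and implied constants, depend only on the characteristic of $\mathbb F$ and, where it appears, on $k$.

**Theorem 1.** *Let $k\ge2$ and let $X_1,\dots,X_k$ be independent random variables in $\mathbb F^n$ with sum $Z$. There is a subspace $V$ such that*
$$\dim V\le C\varepsilon k^{1/\varepsilon}H(Z),\qquad H(Z/V)\ge(1-\varepsilon)\sum_iH(X_i/V).$$
*For every $\mathbb F$ and $k$, the order $\varepsilon k^{1/\varepsilon}$ is best possible as $\varepsilon\to0$. This remains true if both the dimension and the error are measured against $\sum_i H(X_i)$, as in [CZ].*

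**Corollary 2.**

1. *Over every field, $K(\varepsilon)=\Theta(\varepsilon4^{1/\varepsilon})$ as $\varepsilon\to0$.*
2. *If $A\subset\mathbb F^n$ is finite and nonempty and $|A+A|\le|A|^{2-\eta}$, there is a subspace $V$ with $\dim V\le C\varepsilon4^{1/\varepsilon}\log|A|$ and*
$$\mathbb E_{a\in A}\log|A\cap(a+V)|\ge(\eta-\varepsilon)\log|A|.$$
*Over $\mathbb F_2$ the base 4 cannot be lowered.*

So a subspace that works for a typical coset needs an exponential coefficient. If the subspace may depend on the value of the sum, a polynomial suffices.

**Theorem 3.** *Let $X,Y$ be independent random variables in $\mathbb F^n$, and let $X_t$ be $X$ conditioned on $X+Y=t$. There are subspaces $V_t$ with*
$$\dim V_t\le C\varepsilon^{-C}H(X_t),\qquad \mathbb E_{t\sim X+Y}H(X_t/V_t)\le\varepsilon H(X+Y).$$

**Corollary 4.** *For finite nonempty $A,B\subset\mathbb F^n$, some affine subspace of dimension at most $C\varepsilon^{-C}\log\min(|A|,|B|)$ contains at least $|A||B|/|A+B|^{1+\varepsilon}$ points of $A$. In particular:*

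1. *If $|A+A|\le|A|^{2-\eta}$, some affine subspace of dimension $O(\varepsilon^{-C}\log|A|)$ contains at least $|A|^{\eta-\varepsilon}$ points of $A$.*
2. *If $|A|\ge2$, some affine subspace of dimension $O((\log|A|)^{C+1})$ contains at least $|A|^2/(2|A+A|)$ points of $A$.*

In polylogarithmic dimension, Park's bound loses a factor $|A|^{\Theta(1/\log\log|A|)}$ in place of the factor 2.

### Method and credit

We first prove a qualitative form of Theorem 1 in every characteristic (§3). We then show that the entropy of a fibre $X_t$ that is not captured by a small subspace grows superlinearly under convolution. Total entropy grows at most linearly, and this gives Theorem 3 (§4). Theorem 3 in turn yields an almost exact linear recurrence for the minimal entropy of a sum, whose solution is Theorem 1 (§5).

Sparsity, its preservation under conditioning, and the variational quotient are taken from [P]. The splitting into sums and fibres comes from [GGMT1, CZ], and the $p\times p$ array from [GGMT2]. Lemma 5 is a simple relative of the local-to-global lemma of [CZ]. Passing from characteristic 0 to characteristic 2 is an idea used in [GMT]. Our choice of lattice is modelled on Langton's semistable reduction [L], and §5 uses a Harder–Narasimhan filtration.

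Beyond the Shannon inequalities, the only external result used is the entropic polynomial Freiman–Ruzsa theorem [GGMT2, Theorem 1.3], in the following form. For every random variable $W$ in $\mathbb F_p^n$ there is a subspace $V$ such that, with $U_V$ uniform on $V$ and independent of $W$,
$$H(W+U_V)-\tfrac12H(W)-\tfrac12H(U_V)\le C_pD(W).$$
The left side equals $H(W/V)+\frac12(H(U_V)-H(W))$ and is at least $\frac12|H(U_V)-H(W)|$. Since $D(W)\le H(W)$, we get
$$H(W/V)\le2C_pD(W),\qquad \dim V\le(1+2C_p)H(W).\tag{1}$$

## 2. Sources

Fix the characteristic. Unless stated otherwise, suprema and infima range over all finite-dimensional spaces over all fields of this characteristic.

A *source* $\mathbf X=(X\mid U)$ is a random vector $X$ with side information $U$. Its entropy is $H(\mathbf X)=H(X\mid U)$. Only the distribution of the conditional law $X_u$, up to translation, will matter. A random variable is a source with trivial side information. A *conditioning* of $\mathbf X$ is a source $(X\mid U,T)$.

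Sums always use independent copies. If $\mathbf Y=(Y\mid W)$, we take $(X,U)$ and $(Y,W)$ independent and put
$$\mathbf X+\mathbf Y=(X+Y\mid U,W),\qquad (\mathbf X\mid\mathbf X+\mathbf Y)=(X\mid X+Y,U,W).$$
The second source is denoted $\mathbf X^+$ when $\mathbf Y$ is a copy of $\mathbf X$. Write $S_k\mathbf X$ for the sum of $k$ copies, and define
$$\Delta(\mathbf X_1,\dots,\mathbf X_k)=\sum_i H(\mathbf X_i)-H\Big(\sum_i\mathbf X_i\Big),\qquad \Delta_k(\mathbf X)=kH(\mathbf X)-H(S_k\mathbf X).$$

For a subspace $V$, let $\mathbf X/V=(X/V\mid U)$ and $\mathbf X_V=(X\mid X/V,U)$. After translation, $\mathbf X_V$ is a source on $V$, and $H(\mathbf X)=H(\mathbf X/V)+H(\mathbf X_V)$. Call $\mathbf X$ *$\lambda$-sparse* if $H(\mathbf X_V)\le\lambda\dim V$ for all $V$. For $\mu>0$ put
$$\psi_\mu(\mathbf X)=\min_V\big(H(\mathbf X/V)+\mu\dim V\big),\qquad \rho_\mu(\mathbf X)=\mathbb E_u\,\psi_\mu(X_u).$$
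Thus in $\rho_\mu$ the subspace may depend on $u$. The minimum exists because the expression takes finitely many values. Both quantities are nondecreasing in $\mu$ and at most $H(\mathbf X)$.

We use the following elementary facts.

**(F1)** Conditioning does not increase $H(\mathbf X)$, $H(\mathbf X_V)$ or $\rho_\mu(\mathbf X)$. For the last, note that $\psi_\mu$ is a minimum of concave functions of the law. Also $\mathbf X$ is a conditioning of $\mathbf X+\mathbf Y$. Hence conditionings and summands of a $\lambda$-sparse source are $\lambda$-sparse.

**(F2)** We have $\Delta(\mathbf X,\mathbf Y)=H(\mathbf X\mid\mathbf X+\mathbf Y)\le\min(H(\mathbf X),H(\mathbf Y))$ and
$$\Delta(\mathbf X_1,\dots,\mathbf X_k)=\sum_{j=2}^k\Delta(\mathbf X_j,\mathbf X_1+\dots+\mathbf X_{j-1}).\tag{2}$$
If each of $\mathbf X,\mathbf Y$ is a summand of $\mathbf Z$, then $(\mathbf X\mid\mathbf X+\mathbf Y)$ is a conditioning of $\mathbf Z^+$: reveal the complementary summands in the two copies of $\mathbf Z$. Consequently
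$$\Delta(\mathbf X_1,\dots,\mathbf X_k)\le k\,\Delta_2(\mathbf X_1+\dots+\mathbf X_k).\tag{3}$$

**(F3)** The chain rule, followed by conditioning on all the $X_i/V$, gives
$$H\Big(\sum\mathbf X_i\Big)\ge H\Big(\sum\mathbf X_i/V\Big)+H\Big(\sum(\mathbf X_i)_V\Big).$$
So $\Delta$ is at most the sum of its values on the sources $\mathbf X_i/V$ and on the sources $(\mathbf X_i)_V$. The same holds for subgroups $V$. It also follows that $D(X/V)\le D(X)$.

**(F4)** If $V$ attains $\psi_\lambda(\mathbf X)$, then $\dim V\le H(\mathbf X)/\lambda$ and $\mathbf X/V$ is $\lambda$-sparse. This follows by comparing $V$ with $0$ and with the subspaces containing $V$.

**(F5)** If $\mathbf X$ is $\lambda^2$-sparse, there is $V$ such that $S_k\mathbf X/V$ is $\lambda$-sparse and $H(\mathbf X_V)\le k\lambda H(\mathbf X)$. To see this, apply (F4) to $S_k\mathbf X$.

**Lemma 5.** *If $\mathbf A$ is $\lambda$-sparse, then $\Delta(\mathbf A,\mathbf B)\le\rho_\lambda(\mathbf B)$ for every source $\mathbf B$.*

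*Proof.* For each conditional law $B_u$ and each $V$, (F2) and (F3) give
$$\Delta(\mathbf A,B_u)\le H(\mathbf A_V)+H(B_u/V)\le\lambda\dim V+H(B_u/V).$$
Minimize over $V$ and average over $u$. ∎

The next lemma is a case of the entropic Balog–Szemerédi–Gowers lemma [GGMT1, Lemma A.2].

**Lemma 6.** *Suppose $Z_1+Z_2+Z_3=0$ and $H(Z_i\mid T)=h$ for all $i$. Put $I=I(Z_1;Z_2\mid T)$, and let $W_w$ be the law of $Z_1$ given $(Z_2,T)=w$. Then $\mathbb E_wD(W_w)\le3I$.*

*Proof.* Condition all entropies on $T$. Let $(Z_1',Z_3')$ be a conditionally independent copy of $(Z_1,Z_3)$ given $(Z_2,T)$. These four variables have joint entropy $3h-2I$. The variable
$$E=Z_1+Z_1'+Z_2=Z_1-Z_3'=Z_1'-Z_3$$
is a function of $(Z_1,Z_3')$ and also of $(Z_1',Z_3)$. Submodularity gives $H(E)\le4h-(3h-2I)=h+2I$. Hence $\mathbb E_wD(W_w)=H(E\mid Z_2)-(h-I)\le3I$. ∎

## 3. A qualitative theorem in every characteristic

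**Proposition 7.** *For every $\eta>0$ there is $\lambda>0$ such that every $\lambda$-sparse source satisfies $\Delta_2(\mathbf X)\le\eta H(\mathbf X)$.*

A source that is $\lambda$-sparse over $\mathbb F$ is $\lambda$-sparse over the prime field. Indeed, taking the $\mathbb F$-span of $V$ does not increase its dimension or decrease $H(\mathbf X_V)$. As supports are finite, it suffices to treat $\mathbb F_p$ and $\mathbb Q$.

*Proof over $\mathbb F_p$.* Let $\kappa(\lambda)$ be the supremum of $\Delta_p(\mathbf X)/H(\mathbf X)$ over $\lambda$-sparse sources over $\mathbb F_p$ of positive entropy. It decreases to a limit $\kappa_*$ as $\lambda\downarrow0$. Since $\Delta_2\le\Delta_p$, it suffices to prove $\kappa_*=0$.

Fix $\lambda$ and put $\kappa=\kappa(\lambda)$ and $\delta(\mathbf X)=\kappa H(\mathbf X)-\Delta_p(\mathbf X)$. Then $\delta\ge0$ on $\lambda$-sparse sources.

Suppose that $S_p\mathbf X$ is $\lambda$-sparse. Take independent copies $X_{ij}$ of $\mathbf X$, for $i,j\in\mathbb F_p$, and condition throughout on all their side information. Let $R$ and $Q$ be the vectors of row sums and column sums, let $S$ be the total, and put $I=I(R;Q\mid S)$. Let $\mathbf T$ be the source consisting of one column given its sum. Then
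$$H(\mathbf T)=\Delta_p(\mathbf X),\qquad H(R\mid S)=\Delta_p(S_p\mathbf X),\qquad H(R\mid Q)=H(S_p\mathbf T).$$
Thus $I=\Delta_p(S_p\mathbf X)+\Delta_p(\mathbf T)-p\Delta_p(\mathbf X)$. Since $H(S_p\mathbf X)+H(\mathbf T)=pH(\mathbf X)$, this reads
$$p\,\delta(\mathbf X)=\delta(S_p\mathbf X)+\delta(\mathbf T)+I.$$
Revealing the coordinates of $\mathbf T$ one at a time splits it into the $\lambda$-sparse sources $(\mathbf X\mid\mathbf X+S_b\mathbf X)$, for $b=p-1,\dots,1$. So (F3) gives $\delta(\mathbf T)\ge\delta(\mathbf X^+)$, and
$$p\,\delta(\mathbf X)\ge\delta(S_p\mathbf X)+\delta(\mathbf X^+)+I,\tag{4}$$
with all terms nonnegative.

Consider $Z_1=\sum iX_{ij}$, $Z_2=\sum jX_{ij}$ and $Z_3=\sum(-i-j)X_{ij}$. The three coefficient arrays are rearrangements of each other, so the $Z_i$ have equal entropies given $S$. Also $I(Z_1;Z_2\mid S)\le I$. Revealing all entries except $X_{00},X_{10}$ shows that $\mathbf X^+$ is a conditioning of $(Z_1\mid Z_2,S)$. Lemma 6 and (1) therefore give
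$$\rho_\lambda(\mathbf X^+)\le\rho_\lambda(Z_1\mid Z_2,S)\le C(I+\lambda H(\mathbf X)).$$
For $b<p$, the source $S_b(\mathbf X^+)$ is a conditioning of $S_p\mathbf X$, so it is $\lambda$-sparse. By (2) and Lemma 5, $\Delta_p(\mathbf X^+)\le p\rho_\lambda(\mathbf X^+)$. With (4), this yields
$$\kappa\Delta_2(\mathbf X)=\delta(\mathbf X^+)+\Delta_p(\mathbf X^+)\le C(\delta(\mathbf X)+\lambda H(\mathbf X)).$$
If $S_{p^2}\mathbf X$ is $\lambda$-sparse, we may apply this to $S_p\mathbf X$. Using (3) and (4), we get
$$\kappa\Delta_p(\mathbf X)\le p\kappa\Delta_2(S_p\mathbf X)\le C(\delta(\mathbf X)+\lambda H(\mathbf X)).\tag{5}$$

Now choose a $\lambda^2$-sparse $\mathbf Y$ of positive entropy with $\Delta_p(\mathbf Y)\ge(\kappa_*-\lambda)H(\mathbf Y)$. By (F5) and (F3), it has a quotient $\mathbf X$ with $S_{p^2}\mathbf X$ $\lambda$-sparse and $\Delta_p(\mathbf X)\ge(\kappa_*-O(\lambda))H(\mathbf Y)$. Since $H(\mathbf X)\le H(\mathbf Y)$, (5) gives
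$$\kappa(\lambda)(\kappa_*-O(\lambda))\le C(\kappa(\lambda)-\kappa_*+O(\lambda)).$$
Letting $\lambda\to0$ gives $\kappa_*^2\le0$. ∎

*Proof over $\mathbb Q$.* Let $\mathbf X=(X\mid U)$ be $\lambda$-sparse on $\mathbb Q^n$. Fix a full-rank lattice $\Lambda_0$ containing the support of $X$, and a basis of $\Lambda_0$. For lattices $\Lambda\supset\Lambda_0$ define
$$a_j(\Lambda)=H(X\mid X\bmod2^j\Lambda,\,U),\qquad \Phi(\Lambda)=\sum_{j\ge1}a_j(\Lambda)-2\lambda\log[\Lambda:\Lambda_0].$$

We first show that $\Phi$ attains its maximum. Let $P$ be the finite set of differences of support points, and let $V_j=\operatorname{span}(P\cap2^j\Lambda)$. These subspaces decrease to $0$. Since $X\bmod 2^j\Lambda$ determines $X/V_j$, we have $a_j(\Lambda)\le\lambda\dim V_j$.

Choosing bases of the $V_j$ from large $j$ downwards gives linearly independent vectors $d_i\in P\cap2^{b_i}\Lambda$ with $\sum b_i=\sum_{j\ge1}\dim V_j$. Complete them to a basis of $\mathbb Q^n$ using the fixed basis of $\Lambda_0$. The lattice $\Lambda'$ so generated is one of finitely many, so $[\Lambda_0:\Lambda']\le N$ with $N$ independent of $\Lambda$. As $2^{-b_i}d_i\in\Lambda$,
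$$2^{\sum b_i}\le[\Lambda:\Lambda']\le N[\Lambda:\Lambda_0].$$
Hence $\Phi(\Lambda)\le\lambda\log N-\lambda\log[\Lambda:\Lambda_0]$. Only finitely many lattices contain $\Lambda_0$ with bounded index, so a maximizer $\Lambda$ exists.

For $j\ge0$ consider the source
$$\mathbf Y_j=(X\bmod2^{j+1}\Lambda\mid X\bmod2^j\Lambda,\,U)$$
on $2^j\Lambda/2^{j+1}\Lambda\cong\mathbb F_2^n$. Each subspace has the form $W=2^{j+1}\Gamma/2^{j+1}\Lambda$, where $\Lambda\subset\Gamma\subset\frac12\Lambda$ and $\log[\Gamma:\Lambda]=\dim W$. Since $a_i(\Gamma)\ge a_i(\Lambda)$ for every $i$, maximality gives
$$H((\mathbf Y_j)_W)=a_{j+1}(\Gamma)-a_{j+1}(\Lambda)\le2\lambda\dim W.$$
So every $\mathbf Y_j$ is $2\lambda$-sparse. Finally, $\sum_jH(\mathbf Y_j)=H(\mathbf X)$, and $\Delta_2(\mathbf X)\le\sum_j\Delta_2(\mathbf Y_j)$ by (F3). The result follows from the case $\mathbb F_2$. ∎

## 4. The fibres of a sum

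**Proposition 8.** *For all sources $\mathbf X,\mathbf Y$ and all $\mu>0$,*
$$\rho_\mu(\mathbf X\mid\mathbf X+\mathbf Y)\le C\mu^cH(\mathbf X+\mathbf Y).$$

The proof rests on two lemmas. The first says that $\rho$ is nearly superadditive on independent sums. The second provides a strict gain.

**Lemma 9.** *Given $m$ and $\eta\in(0,1)$, for all sufficiently small $\mu$ and all sources $\mathbf X_i$,*
$$\rho_\mu(\mathbf X_1+\dots+\mathbf X_m)\ge(1-\eta)\sum_i\rho_{\mu/m}(\mathbf X_i).$$

*Proof.* Fix the values of the side information. Let $Z=\sum X_i$ and let $V$ attain $\psi_\mu(Z)$. Then $Z/V$ is $\mu$-sparse, so (3) and Proposition 7 give $H(Z/V)\ge(1-\eta)\sum H(X_i/V)$ for small $\mu$. Add $\mu\dim V=\sum_i(\mu/m)\dim V$ and average. ∎

**Lemma 10.** *For all sufficiently small $\mu$, if $Z_1,Z_2,Z_3$ are identically distributed and have sum zero, then*
$$\rho_{\mu/2}(Z_1\mid Z_2)\le\tfrac9{10}\psi_\mu(Z_1).$$

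*Proof.* Take $\lambda$ from Proposition 7 with $\eta=1/2$, and let $\mu\le\lambda/2$. For any random variable $W$, a subspace $V'$ attaining $\psi_\lambda(W)$ satisfies $H(W/V')\le2D(W/V')\le2D(W)$ and $\dim V'\le H(W)/\lambda$. Hence
$$\psi_{\mu/2}(W)\le2D(W)+\tfrac14H(W).\tag{6}$$

Let $V$ attain $\psi_\mu(Z_1)$. Put $z_i=Z_i/V$, $h=H(z_1)$ and $I=I(z_1;z_2)$. The trivial bound, and (6) combined with Lemma 6, give
$$\rho_{\mu/2}(z_1\mid z_2)\le\min\big(h-I,\ 6I+\tfrac14h\big)\le\tfrac9{10}h.$$
By (F1), it follows that $\rho_{\mu/2}(Z_1\mid Z_2)\le\frac\mu2\dim V+\frac9{10}h\le\frac9{10}\psi_\mu(Z_1)$. ∎

*Proof of Proposition 8.* Let $X_1,X_2,\dots$ be independent copies of a random variable $X$. For a list of integers $f=(f_1,\dots,f_N)$, put $|f|=N$ and
$$R_\mu(f)=\rho_\mu\Big(\sum_{i\le N}f_iX_i\ \Big|\ \sum_{i\le N}X_i\Big).$$
This is unchanged by permuting $f$ or by adding a constant to all its entries.

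Say that $f$ *achieves* $g\ge0$ if there is $\delta\in(0,1)$ such that
$$R_\mu(f)\ge g\,|f|\,\rho_{\delta\mu}(X^+)\qquad\text{for all }X\text{ and all }0<\mu\le\delta.$$
Decreasing $\delta$ preserves this property. For a finitely supported probability measure $\alpha$ on $\mathbb Z$ with rational weights, let $\gamma(\alpha)\in[0,\infty]$ be the supremum of the numbers achieved by lists with empirical distribution $\alpha$. It is invariant under translations of $\alpha$.

Let $u_l$ be uniform on $\{0,\dots,l-1\}$. The list $(1,0)$ shows that $\gamma(u_2)\ge1/2$. We shall show that $\gamma(u_2)=\infty$.

*Step 1: concavity.* Partition a list $f$ into blocks $f^1,\dots,f^r$, and let $T$ record the sum of the $X_i$ over each block. By (F1) and Lemma 9, for $\mu$ small in terms of $r$ and $\eta$,
$$R_\mu(f)\ge\rho_\mu\Big(\sum f_iX_i\ \Big|\ T\Big)\ge(1-\eta)\sum_{j}R_{\mu/r}(f^j).\tag{7}$$
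Concatenating suitable numbers of copies of given lists, we obtain $\gamma(\sum t_j\alpha_j)\ge\sum t_j\gamma(\alpha_j)$ for rational convex combinations.

Suppose $\alpha$ is supported on $w+1$ consecutive integers and $l>w$. Then $l-w$ consecutive translates of $\alpha$ fit inside $\{0,\dots,l-1\}$, and their sum has mass at most 1 at each point. So $u_l$ is a mixture in which each of these translates has weight $1/l$. Therefore
$$\gamma(u_l)\ge(1-w/l)\gamma(\alpha).\tag{8}$$
Put $g(m)=\inf_{l>m}\gamma(u_l)$. Taking $\alpha=u_2$ in (8) gives $g(1)\ge1/4$.

*Step 2: a gain.* Let $(a,b,d)$ be uniform on the integer hexagon
$$a+b+d=0,\qquad |a|,|b|,|d|\le m.$$
The three coordinates have a common law $\alpha_m$. We claim that
$$\gamma(\alpha_m)\ge\tfrac{10}9g(m).\tag{9}$$

Fix $0<g<g(m)$. Given $b$, the coordinate $a$ is uniform on an interval of more than $m$ integers. So for each $b$ there is a list with this conditional distribution that achieves $g$.

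Form a list of triples $(a_i,b_i,d_i)_{i\le N}$ by repeating every point of the hexagon equally often, the number of repetitions being divisible by the lengths of all the chosen lists. The indices can then be partitioned into blocks so that, on each block, $b_i$ is constant and the $a_i$ form a list achieving $g$.

Put $Z_1=\sum a_iX_i$, $Z_2=\sum b_iX_i$, $Z_3=\sum d_iX_i$ and $S=\sum X_i$. Given any value of $S$, the $X_i$ are exchangeable, so $Z_1,Z_2,Z_3$ are identically distributed. They have sum zero, and the block sums $T$ determine $Z_2$ and $S$. Lemma 10, (F1) and (7) give
$$\rho_\mu(Z_1\mid S)\ge\tfrac{10}9\rho_{\mu/2}(Z_1\mid Z_2,S)\ge\tfrac{10}9\rho_{\mu/2}(Z_1\mid T)\ge\tfrac{10}9(1-\eta)gN\rho_{\delta\mu}(X^+)$$
for all $\mu\le\delta$, with some $\delta>0$ independent of $X$. Letting $\eta\to0$ and $g\to g(m)$ proves (9).

By (8) with $w=2m$, we get $g(40m)\ge\frac{19}{20}\cdot\frac{10}9g(m)=\frac{19}{18}g(m)$. Hence for $j\ge1$,
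$$\gamma(u_{2^{6j}})\ge g(40^j)\ge\tfrac14(19/18)^j.\tag{10}$$

*Step 3: binary digits.* Adding subspaces shows that $\psi_\mu(A+B)\le\psi_\mu(A)+\psi_\mu(B)$, even for dependent $A,B$. Also $\psi_\mu(rA)\le\psi_\mu(A)$ for every integer $r$.

A list with distribution $u_{2^t}$ can be written as $f=\sum_{i<t}2^if^{(i)}$, where each digit list $f^{(i)}$ has distribution $u_2$. Thus $R_\mu(f)\le tR_\mu(f^{(0)})$, and so $\gamma(u_{2^t})\le t\gamma(u_2)$. Comparing with (10) gives $\gamma(u_2)=\infty$.

*Step 4: iteration.* In particular, some list of $m$ ones and $m$ zeros achieves 1. So there are fixed $m$ and $\delta\in(0,1)$ with
$$\rho_\mu((S_mX)^+)\ge2m\,\rho_{\delta\mu}(X^+)\qquad\text{for all }X\text{ and }\mu\le\delta.$$
Let $\theta(\mu)\le1$ be the supremum of $\rho_\mu(X^+)/H(X)$ over nonconstant $X$. Since $H(S_mX)\le mH(X)$, we have $\theta(\delta\mu)\le\theta(\mu)/2$ for $\mu\le\delta$. As $\theta$ is nondecreasing, $\theta(\mu)\le C\mu^c$.

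For independent $X,Y$ with sum $Z$, (F1) and (F2) now give
$$\rho_\mu(X\mid X+Y)\le\rho_\mu(Z^+)\le C\mu^cH(Z).$$
Averaging over side information gives the statement for sources. ∎

*Proof of Theorem 3.* Choose $\mu$ with $C\mu^c=\varepsilon$, and let $V_t$ attain $\psi_\mu(X_t)$. Apply Proposition 8 and (F4). ∎

*Proof of Corollary 4.* Let $X,Y$ be independent and uniform on $A,B$. Then $H(X_t)\le\log\min(|A|,|B|)$ for every $t$, which bounds $\dim V_t$. Moreover,
$$\mathbb E_tH(X_t\mid X_t/V_t)\ge\log(|A||B|)-(1+\varepsilon)H(X+Y)\ge\log\frac{|A||B|}{|A+B|^{1+\varepsilon}}.$$
The left side is at most $\max_{t,x}\log|A\cap(x+V_t)|$. For the two special cases take $B=A$, with parameter $\varepsilon/2$ and $1/\log|A+A|$ respectively. ∎

## 5. The upper bound in Theorem 1

**Lemma 11.** *Let $(\mathbf X_{ij})$ be a $k\times k$ array of $\lambda$-sparse sources, with column sums $\mathbf Q_j$. Then*
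$$\Delta(\mathbf Q_1,\dots,\mathbf Q_k)\ge\sum_i\Delta(\mathbf X_{i1},\dots,\mathbf X_{ik})-C\lambda^c\sum_{i,j}H(\mathbf X_{ij}).$$

*Proof.* Take sources $\mathbf A_1,\mathbf B_1,\mathbf A_2,\mathbf B_2$ with $\mathbf A_1$ $\lambda$-sparse, and put $\mathbf F_r=(\mathbf A_r\mid\mathbf A_r+\mathbf B_r)$. Conditioning on the two sums $A_r+B_r$ gives
$$\Delta(\mathbf A_1+\mathbf A_2,\mathbf B_1+\mathbf B_2)\ge H(\mathbf F_1+\mathbf F_2)=\Delta(\mathbf A_1,\mathbf B_1)+\Delta(\mathbf A_2,\mathbf B_2)-\Delta(\mathbf F_1,\mathbf F_2).$$
Since $\mathbf F_1$ is $\lambda$-sparse, Lemma 5 and Proposition 8 give
$$\Delta(\mathbf F_1,\mathbf F_2)\le\rho_\lambda(\mathbf F_2)\le C\lambda^cH(\mathbf A_2+\mathbf B_2).$$
For $i,j\ge2$, apply this with $\mathbf A_1=\mathbf X_{ij}$ and $\mathbf B_1=\sum_{l<j}\mathbf X_{il}$, taking $\mathbf A_2,\mathbf B_2$ to be the sums of the corresponding sources over the earlier rows. The sum over $i$ telescopes. Summing over $j$ and using (2) finishes the proof. ∎

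Call a source on a nonzero space $G$ *semistable of slope $\lambda$* if it is $\lambda$-sparse and has entropy $\lambda\dim G$. For $0<\lambda\le1$, define
$$M(\lambda)=\inf\Big\{\frac{H(S_k\mathbf X)}{\dim G}:\ \mathbf X\text{ is semistable of slope }\lambda\text{ on }G\Big\}.$$
A biased bit shows that the set is nonempty. Clearly $\lambda\le M(\lambda)\le k\lambda$.

For a $\lambda$-sparse $\mathbf X$, apply (F5) with parameter $\sqrt\lambda$. Then (F3), (3) and Proposition 7 give
$$\Delta_k(\mathbf X)\le kH(\mathbf X_V)+k\Delta_2(S_k\mathbf X/V)=o(1)H(\mathbf X)$$
as $\lambda\to0$. Hence
$$M(\lambda)/\lambda\to k\qquad(\lambda\to0).\tag{11}$$

Every source on a nonzero space splits into semistable *pieces*. Choose $V\ne0$ maximizing $s=H(\mathbf X_V)/\dim V$. Then $\mathbf X_V$ is semistable of slope $s$, and $\mathbf X/V$ is $s$-sparse. Repeat with $\mathbf X/V$. The slopes of the pieces are nonincreasing, their dimensions and entropies add up to those of $\mathbf X$, and the last piece is a quotient of $\mathbf X$. By (F3),
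$$H(S_k\mathbf X)\ge\sum_{\text{pieces }\mathbf P}H(S_k\mathbf P).\tag{12}$$

**Lemma 12.** *For $0<\lambda\le1/k$,*
$$M(M(\lambda))-2kM(\lambda)+k^2\lambda\le C\lambda^{1+c}.$$

*Proof.* Call $\mathbf X$ *$t$-thick* if $H(\mathbf X/V)\ge t\operatorname{codim}V$ for all $V$. We claim that if $\mathbf X$ is $t$-thick and $0<t\le1$, then $S_k\mathbf X$ is $M(t)$-thick.

Quotients inherit thickness, so it suffices to prove $H(S_k\mathbf X)\ge M(t)\dim G$. The last piece of $\mathbf X$ has slope at least $t$, so every piece does. Given a piece $\mathbf P$ of slope $s\ge t$, reveal its value with probability $1-t/s$, using an independent coin. This conditioning multiplies every $H(\mathbf P_V)$ by $t/s$, so it is semistable of slope $t$. By (F1), $H(S_k\mathbf P)$ is at least $M(t)$ times the dimension of the piece. The claim now follows from (12).

Let $\mathbf X$ be semistable of slope $\lambda$ in dimension $n$. It is $\lambda$-thick, so two applications of the claim give $H(S_{k^2}\mathbf X)\ge M(M(\lambda))n$. Lemma 11, with every entry a copy of $\mathbf X$, gives
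$$H(S_{k^2}\mathbf X)\le2kH(S_k\mathbf X)-k^2\lambda n+C\lambda^{1+c}n.$$
Divide by $n$ and take the infimum over $\mathbf X$. ∎

**Lemma 13.** *There is $c_1>0$ such that, for $\lambda\le c_1/(\varepsilon k^{1/\varepsilon})$, every $\lambda$-sparse source satisfies $\Delta_k(\mathbf X)\le\varepsilon kH(\mathbf X)$.*

*Proof.* Take $c,C$ from Lemma 12. Fix $b$ with $k^{1/(1+c)}<b<k$, and put
$$C'=C\sum_{i\ge1}i\,(k/b^{1+c})^i<\infty.$$
By (11), we can choose $0<\lambda_*\le1/k$ such that $C'\lambda_*^c\le1/2$ and $M(t)\ge bt$ for all $0<t\le\lambda_*$.

Suppose that $0<t\le\lambda_*$ and $M(t)\le(1-\varepsilon)kt$. Define $t_0=t$ and $t_{j+1}=M(t_j)$, stopping at the first index $J$ with $t_J>\lambda_*$. For $j<J$ we have $t_j\le\lambda_*b^{-(J-1-j)}$.

Put $v_j=k^{-j}t_j$. Then $v_1-v_0\le-\varepsilon t$, and Lemma 12 gives
$$v_{j+2}-2v_{j+1}+v_j\le Ck^{-j-2}t_j^{1+c}\qquad(0\le j\le J-2).$$
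Summing twice,
$$\begin{aligned}
\lambda_*k^{-J}<v_J&\le t(1-J\varepsilon)+C\sum_{j=0}^{J-2}(J-1-j)k^{-j-2}t_j^{1+c}\\
&\le t(1-J\varepsilon)+C'\lambda_*^{1+c}k^{-J}.
\end{aligned}$$
The last term is at most $\frac12\lambda_*k^{-J}$. So $y=\lambda_*k^{-J}/(2\varepsilon t)$ satisfies $J+y\le1/\varepsilon$. Since $y\ge\log_ky$,
$$\log_k\frac{\lambda_*}{2\varepsilon t}\le\frac1\varepsilon,\qquad\text{that is,}\qquad t\ge\frac{\lambda_*}{2\varepsilon k^{1/\varepsilon}}.$$

Take $c_1=\lambda_*/3$, and note that $\varepsilon k^{1/\varepsilon}\ge1$. We have shown that $M(t)>(1-\varepsilon)kt$ for all $0<t\le\lambda$. All pieces of a $\lambda$-sparse source have slope at most $\lambda$, so (12) completes the proof. ∎

*Proof of the upper bound in Theorem 1.* Put $\lambda=c_2/(\varepsilon k^{1/\varepsilon})$ and $\varepsilon'=\varepsilon/(1+\varepsilon)$, so that $1/\varepsilon'=1/\varepsilon+1$. Since $k^{-c/\varepsilon}$ decays faster than every power of $\varepsilon$, we can choose $c_2>0$, independent of $\varepsilon$, such that
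$$\lambda\le\frac{c_1}{\varepsilon'k^{1/\varepsilon'}},\qquad C\lambda^c\le\frac{\varepsilon^2}2\le\varepsilon-\varepsilon',$$
where $c,C$ are the constants in Lemma 11.

Let $V$ attain $\psi_\lambda(Z)$. Then $\dim V\le H(Z)/\lambda$, and $Z/V$ and all the $X_i/V$ are $\lambda$-sparse. Apply Lemma 11 to a Latin square in which each row and each column contains one copy of each $X_i/V$. Together with Lemma 13, this gives
$$\Delta(X_1/V,\dots,X_k/V)\le\frac1k\Delta_k(Z/V)+C\lambda^c\sum_iH(X_i/V)\le\varepsilon\sum_iH(X_i/V).\qquad∎$$

## 6. Sharpness and Corollary 2

We use the Bernoulli example, as in [CZ] and [P]. Write
$$\beta(q)=q\log(e/q)+O(q^2)$$
for the binary entropy function.

*Sharpness in Theorem 1.* Let the $X_i\in\{0,1\}\subset\mathbb F$ equal 1 with probability $q$, where $\log_k(e/q)=1/\varepsilon-1$. Their sum $Z$ equals 1 with probability $kq+O(q^2)$ and lies outside $\{0,1\}$ with probability $O(q^2)$. So
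$$H(Z)=kq\log\frac e{kq}+O\Big(q^2\log\frac1q\Big),\qquad \frac{\Delta(X_1,\dots,X_k)}{\sum_i H(X_i)}=\frac\varepsilon{1-\varepsilon}+O(q).$$
The ratio exceeds $\varepsilon$ when $\varepsilon$ is small. Thus $V=0$ fails, and we need $\dim V=1$. The coefficient of $\sum H(X_i)$ in the dimension bound must therefore be at least $1/(k\beta(q))\ge c\varepsilon k^{1/\varepsilon}$. ∎

*Proof of Corollary 2.* (1) Define $\varepsilon'$ by $1/\varepsilon'=2/\varepsilon+2$. For any $W$, the inequality $\Delta_2(W)\le2\varepsilon'H(W)$ is equivalent to $H(W)\le(1+\varepsilon)D(W)$. Theorem 1 with $k=2$, together with $D(X/V)\le D(X)$, gives $K(\varepsilon)=O(\varepsilon'2^{1/\varepsilon'})$. The example above gives the matching lower bound. Finally, $\varepsilon'2^{1/\varepsilon'}=\Theta(\varepsilon4^{1/\varepsilon})$.

(2) Let $X$ be uniform on $A$, and apply Theorem 1 to two copies of $X$ with parameter $\varepsilon/2$. By (F2) and (F3),
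$$\mathbb E_{a\in A}\log|A\cap(a+V)|=H(X\mid X/V)\ge\Delta_2(X)-\Delta_2(X/V)\ge(\eta-\varepsilon)\log|A|.$$

For the lower bound, let $\log(e/q)=2/\varepsilon-1$, and let $A\subset\mathbb F_2^n$ consist of the vectors of weight $\lfloor qn\rfloor$. Then $\log|A|=(1+o(1))n\beta(q)$ as $n\to\infty$, and $\log|A+A|\le n\beta(2q)$. Since
$$2-\frac{\beta(2q)}{\beta(q)}=\frac{\varepsilon}{1-\varepsilon/2}+O(q),$$
we may take $\eta=\varepsilon+\varepsilon^2/3$ for small $\varepsilon$ and large $n$. Within a coset of $V$, a vector is determined by a fixed set of $\dim V$ coordinates, so $H(X\mid X/V)\le\beta(q)\dim V$. Any admissible $V$ therefore satisfies
$$\dim V\ge\frac{\varepsilon^2}{3\beta(q)}\log|A|\ge c\varepsilon^34^{1/\varepsilon}\log|A|.\qquad∎$$
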